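\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{Rank, genus and Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao Li's theorem that the Heegaard genus of a closed orientable hyperbolic 3-manifold can exceed the rank of its fundamental group by an arbitrarily large amount. We show that for every closed orientable 3-manifold there is a hyperbolic one in which the difference between genus and rank is at least as large. Li's theorem then follows from the Seifert fibered examples of Boileau and Zieschang.
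\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sintro}

Let $M$ be a closed orientable 3-manifold. Its Heegaard genus $g(M)$ is the least genus of a surface that cuts $M$ into two handlebodies, and its rank $r(M)$ is the least size of a generating set of $\pi_1(M)$. The fundamental group of either handlebody maps onto $\pi_1(M)$, so $r(M)\le g(M)$. Waldhausen \cite{W} asked whether equality always holds.

Boileau and Zieschang \cite{BZ} showed that it does not: some Seifert fibered spaces have rank 2 and genus 3. Graph manifolds with arbitrarily large difference were found by Schultens and Weidmann \cite{SW}. The small generating sets in these examples come from the Seifert fibrations, and for hyperbolic manifolds the question stayed open until Li proved the following theorem.

\begin{theorem}[Li \cite{L2}]\label{Tclosed}
For every $n\ge 1$ there is a closed orientable hyperbolic 3-manifold $M$ with $g(M)-r(M)\ge n$.
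\end{theorem}

Li builds a manifold by gluing three pieces along annuli. He bounds its genus by a long analysis of the incompressible and strongly irreducible surfaces in the pieces, and he closes it up using his amalgamation theorem \cite{L1}.

In this paper we prove Theorem~\ref{Tclosed} without either of these steps. We show that the hyperbolic case of Waldhausen's question reduces to the general case.

\begin{theorem}\label{Ttransfer}
For every closed orientable 3-manifold $W$ there is an orientable hyperbolic 3-manifold $M$ with
\[
g(M)-r(M)\ \ge\ g(W)-r(W).
\]
One can choose $M$ to be closed, and one can also choose $M$ so that $\partial M$ is a single torus.
\end{theorem}

The second choice yields compact irreducible atoroidal manifolds with connected boundary and rank less than genus, which is \cite[Theorem 1.2]{L2}. The manifolds $M$ are obtained by Dehn surgery on the following link.

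\begin{theorem}\label{Tlink}
Let $W$ be a closed orientable 3-manifold. For some $m\ge1$ there is a link $L=K\cup U$ in $W\#(S^2\times S^1)$, with $K\neq\emptyset$ and with exterior $E$, such that
\begin{enumerate}
\item $U$ is a trivial link with $2m$ components;
\item $E$ is hyperbolic;
\item $\pi_1(E)$ is generated by $r(W)+1$ elements together with one peripheral subgroup for each component of $U$.
\end{enumerate}
\end{theorem}

Here is the idea. We first drill out a link $K$ with hyperbolic complement. This may raise the rank a great deal, but the extra generators can be taken to be meridians of $K$. For each of them we drill out two unknotted circles which, together with the meridian, bound a pair of pants. After any surgery on the two circles, the cores of the two new solid tori generate a subgroup containing that meridian. So each meridian is exchanged for two generators. On the other hand, $0$-surgery on the two circles creates two $S^2\times S^1$ summands, which raises the genus by two. Hence the upper bound for the rank and the lower bound for the genus grow by the same amount, and it does not matter how many meridians there were. Finally, a generic surgery is hyperbolic and has genus at least that of any other surgery.

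Several parts of this plan come from earlier work. Comparing a generic filling with a special one is a step in Li's proof \cite[Section 7]{L2}. Obtaining hyperbolic manifolds by drilling complicated arcs is Myers' method \cite{My}. Drilling pants decompositions from parallel copies of a punctured sphere, and assembling a hyperbolic metric from the regions between them, is a construction of Agol \cite{Ag}; gluing along thrice-punctured spheres goes back to Adams \cite{Ad}. The exchange of meridians for boundary tori has a geometric counterpart in work of Kobayashi and Rieck \cite{KR} on knot exteriors with meridians drilled out. What we add is the count of generators in part (3) of Theorem~\ref{Tlink} and its match with part (1). Unlike Li's proof, ours starts from the examples of \cite{BZ}, although it uses nothing about them except their rank and genus.

The paper is arranged as follows. In section~\ref{Sfill} we recall three theorems on Heegaard genus and deduce Theorems~\ref{Tclosed} and~\ref{Ttransfer} from Theorem~\ref{Tlink}. Section~\ref{Spants} contains a criterion for hyperbolicity. In section~\ref{SL} we construct $L$ and prove parts (1) and (2) of Theorem~\ref{Tlink}, and in section~\ref{Srank} we prove part (3). Section~\ref{Sopen} lists two questions.

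\section{Heegaard splittings and Dehn filling}\label{Sfill}

\begin{notation}
All 3-manifolds are connected and orientable, and $I=[0,1]$. A compact 3-manifold whose boundary is empty or consists of tori is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. Let $T$ be a torus in the boundary of a 3-manifold $N$. A \emph{peripheral subgroup} for $T$ is the image of $\pi_1(T)$ in $\pi_1(N)$ determined by some path from the basepoint to $T$. We write $N(s)$ for the Dehn filling of $N$ along a slope $s$ on $T$, and $\Delta(s,t)$ for the geometric intersection number of two slopes. A link is \emph{trivial} if its components bound disjoint embedded disks.
\end{notation}

A Heegaard surface of a compact 3-manifold $N$ is a closed surface that cuts $N$ into two compression bodies, and $g(N)$ is the least genus of such a surface. The components of $\partial N$ may be distributed between the two sides in any way. Filling a torus in the negative boundary of a compression body gives a compression body. So a Heegaard surface of $N$ is also one of $N(s)$, and
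\begin{equation}\label{Efill}
g(N(s))\le g(N)\qquad\text{for every slope } s.
\end{equation}

We use the following three theorems.

\begin{theorem}[Boileau--Zieschang \cite{BZ}]\label{TBZ}
There is a closed orientable Seifert fibered space of rank $2$ and Heegaard genus $3$.
\end{theorem}

\begin{theorem}[Haken \cite{H}]\label{TH}
If $W_1$ and $W_2$ are closed 3-manifolds, then $g(W_1\#W_2)=g(W_1)+g(W_2)$.
\end{theorem}

\begin{theorem}[\cite{T1}; \cite{MR,R,RS,FP}]\label{Tgeneric}
Let $N$ be hyperbolic and let $T$ be a component of $\partial N$. There is a finite set $\mathcal B$ of slopes on $T$ such that, if $\Delta(s,t)\ge2$ for all $t\in\mathcal B$, then $N(s)$ is hyperbolic and $g(N(s))=g(N)$.
\end{theorem}

The first conclusion of Theorem~\ref{Tgeneric} is Thurston's hyperbolic Dehn surgery theorem. The second was proved by Moriah and Rubinstein using minimal surfaces, and by Rieck and Rieck--Sedgwick using topological methods; the latter version is the one used in \cite{L2}. An explicit statement, which allows other cusps to remain unfilled, is \cite[Theorem 1.1]{FP}. It shows that for the second conclusion $\mathcal B$ need only contain the slopes of length at most $2\pi(2g(N)-1)$ on an embedded horospherical torus.

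Slopes $s$ as in Theorem~\ref{Tgeneric} always exist. Choose a basis of $H_1(T)$ in which every $t=(p,q)\in\mathcal B$ has $q\ne0$. Then $s=(u,1)$ has $\Delta(s,t)=|uq-p|\ge2$ for all large $u$.

\begin{proof}[Proof of Theorem~\ref{Ttransfer} using Theorem~\ref{Tlink}]
Let $L=K\cup U$, $E$ and $m$ be as in Theorem~\ref{Tlink}, and put $k=2m+1$. Fill $E$ along the meridians of $K$ and along the longitudes of $U$ given by its spanning disks. This is $0$-surgery on a trivial link of $2m$ components in $W\#(S^2\times S^1)$, so the result is the connected sum of $W$ and $k$ copies of $S^2\times S^1$. By \eqref{Efill} and Theorem~\ref{TH},
\[
g(E)\ge g(W)+k.
\]

Now start again from $E$ and fill its boundary tori one at a time, choosing each slope by Theorem~\ref{Tgeneric}. Fill either all the tori, or all except one torus belonging to $K$. The result $M$ is hyperbolic, and $g(M)=g(E)\ge g(W)+k$.

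The map $\pi_1(E)\to\pi_1(M)$ is onto. Each torus belonging to $U$ bounds a solid torus in $M$, so its peripheral subgroups have cyclic image. By part (3) of Theorem~\ref{Tlink},
\[
r(M)\le r(W)+1+2m=r(W)+k.
\]
Hence $g(M)-r(M)\ge g(W)-r(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclosed} using Theorem~\ref{Ttransfer}]
Let $W$ be the connected sum of $n$ copies of the manifold in Theorem~\ref{TBZ}. Then $r(W)\le 2n$, and $g(W)=3n$ by Theorem~\ref{TH}. Apply Theorem~\ref{Ttransfer} to $W$.
\end{proof}

\begin{remark*}
Li also shows that the exterior $J$ of any nontrivial 2-bridge knot is a JSJ piece of a closed manifold with rank less than genus \cite[Theorem 1.3]{L2}. This too follows from Theorem~\ref{Ttransfer}, if one quotes his amalgamation theorem. Take a hyperbolic $M$ with $\partial M$ a torus and $g(M)-r(M)\ge2$. By \cite{L1}, a sufficiently complicated gluing of $M$ to $J$ has genus $g(M)+g(J)-1=g(M)+1$. Its rank is at most $r(M)+2\le g(M)$, and its JSJ pieces are $M$ and $J$.
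\end{remark*}

\section{Gluing along pairs of pants}\label{Spants}

The material in this section is standard; compare \cite[Section 2]{Ag}. A \emph{pants decomposition} of a compact surface is a union of disjoint simple closed curves in its interior that cuts it into pairs of pants.

\begin{definition}\label{Dblock}
Let $Z$ be a compact irreducible 3-manifold whose boundary is connected and has genus at least $3$, and let $C$ be a pants decomposition of $\partial Z$. We call $Z-C$ a \emph{block} if
\begin{enumerate}
\item every abelian subgroup of $\pi_1(Z)$ is cyclic;
\item every curve of $C$ has infinite order in $\pi_1(Z)$;
\item no nontrivial element of $\pi_1(Z)$ leaves invariant two different components of the preimage of $C$ in the universal cover of $Z$.
\end{enumerate}
\end{definition}

Condition (3) excludes essential singular annuli with boundary on $C$. Thus $Z$, with an annular neighborhood of $C$ as parabolic locus, is a pared manifold in the sense of \cite{Mo}.

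\begin{theorem}[Thurston \cite{T2}; see \cite{Mo}]\label{Tpared}
A block has a complete hyperbolic metric of finite volume with totally geodesic boundary, in which each curve of $C$ corresponds to a rank one cusp.
\end{theorem}

This is the hyperbolization theorem for pared manifolds, in the case known as a maximal cusp. That theorem gives a geometrically finite structure in which the curves of $C$ are the parabolics. The block is its convex core, which is 3-dimensional because $\partial Z-C$ has more than two components. The boundary of the core is totally geodesic because a thrice-punctured sphere carries no bending lamination.

\begin{lemma}\label{Lblocks}
In each of the following cases $Z-C$ is a block.
\begin{enumerate}
\item[(a)] $Z$ is compact and has a hyperbolic metric in which $\partial Z$ is totally geodesic, $\partial Z$ is connected of genus at least $3$, and $C$ is any pants decomposition of $\partial Z$.
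\item[(b)] $Z=F\times I$, where $F$ is a sphere with five holes, and
\[
C=(c\times\{0\})\cup(\partial F\times\{\tfrac12\})\cup(c'\times\{1\}),
\]
where $c$ and $c'$ are pants decompositions of $F$ and no curve of $c$ is isotopic to a curve of $c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), isotope $C$ to be geodesic in $\partial Z$. The universal cover of $Z$ is a convex subset of $\mathbb H^3$, and the components of the preimage of $C$ are distinct geodesic lines.

In case (b), $\partial Z$ has genus $4$ and $C$ is a pants decomposition of it. Give $F$ a hyperbolic metric with geodesic boundary and isotope $c$ and $c'$ to be geodesic. The curves of $C$ project to distinct simple closed geodesics in $F$. So the components of the preimage of $C$ project to distinct geodesic lines in the universal cover of $F$, which is a convex subset of $\mathbb H^2$.

In both cases $Z$ is irreducible, and $\pi_1(Z)$ acts discretely on hyperbolic space with every nontrivial element loxodromic. This gives conditions (1) and (2). A loxodromic isometry has only one invariant line, which gives condition (3).
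\end{proof}

\begin{lemma}\label{Lglue}
Suppose that an orientable 3-manifold is obtained from finitely many blocks by identifying all their boundary components in pairs. Then it has a complete hyperbolic metric of finite volume.
\end{lemma}

\begin{proof}
Give the blocks the metrics of Theorem~\ref{Tpared}. Their boundary components are complete thrice-punctured spheres of finite area, and any homeomorphism between two such surfaces is isotopic to an isometry. So the metrics fit together into a hyperbolic metric of finite volume.

It remains to check completeness. For small $\epsilon>0$, each cusp of each block has a horospherical cross-section which is an annulus bounded by two horocycles of length $\epsilon$. The gluing isometries match these horocycles, so the annuli close up into horospherical tori. These tori cut the manifold into a compact part and finitely many standard rank two cusps. Hence the metric is complete.
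\end{proof}

\section{The construction of $L$}\label{SL}

We begin with a special case of a theorem of Myers.

\begin{theorem}[{Myers \cite[Theorem 1.1]{My}}]\label{TMyers}
Let $V$ be a compact 3-manifold, and let $A$ be a nonempty finite union of disjoint properly embedded arcs that meets each 2-sphere component of $\partial V$ in at least two points. Then $A$ is homotopic, relative to its endpoints, to a union of disjoint properly embedded arcs whose exterior is irreducible and $\partial$-irreducible and contains no essential annulus or torus.
\end{theorem}

Fix a closed 3-manifold $W$ and put $r=r(W)$. Let $S$ be a 2-sphere with five marked points $p_1,\dots,p_5$. Let $F$ be the complement in $S$ of small open disks around these points, and let $\partial_i$ be the component of $\partial F$ around $p_i$.

Remove two open balls with disjoint closures from $W$, and call the result $V$. Identify its boundary spheres $S_-$ and $S_+$ with $S$, in such a way that gluing $S_-$ to $S_+$ gives the orientable manifold $W\#(S^2\times S^1)$. By Theorem~\ref{TMyers} there are disjoint arcs $A_1,\dots,A_5$ in $V$, with $A_i$ joining $p_i\in S_-$ to $p_i\in S_+$, whose exterior $X$ has the properties listed there. The boundary of $X$ consists of two copies $F_\pm\subset S_\pm$ of $F$ and five annuli, so it is a connected surface of genus $4$. By Thurston's hyperbolization theorem \cite{T2,Mo}, $X$ has a hyperbolic metric with totally geodesic boundary.

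A \emph{meridian} of $A_i$ is any element of $\pi_1(X)$ that is freely homotopic to $\partial_i\subset F_-$, with either orientation.

\begin{lemma}\label{LX}
For some $m\ge1$, the group $\pi_1(X)$ is generated by elements $y_1,\dots,y_r,\mu_1,\dots,\mu_m$, where each $\mu_j$ is a meridian of some arc $A_{i(j)}$.
\end{lemma}

\begin{proof}
The manifold $V$ is obtained from $X$ by attaching 2-handles along the five annuli. So $\pi_1(X)$ maps onto $\pi_1(V)\cong\pi_1(W)$, and the kernel is generated by the set of all meridians. Let $y_1,\dots,y_r$ be lifts of generators of $\pi_1(W)$. Together with the meridians they generate $\pi_1(X)$. Since $\pi_1(X)$ is finitely generated, finitely many meridians suffice.
\end{proof}

For $j=1,\dots,m$ in turn, we now choose a pants decomposition $a_j\cup b_j$ of $F$. Split the four marked points other than $p_{i(j)}$ into two pairs, neither of which was used at step $j-1$. This is possible because there are three splittings, and each of the two pairs used at step $j-1$ occurs in at most one of them. Let $a_j$ and $b_j$ be curves in the interior of $F$ that bound disjoint disks in $S$, each disk containing one of the pairs and no other marked point. Then:
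\begin{enumerate}
\item[(i)] $a_j$, $b_j$ and $\partial_{i(j)}$ bound a pair of pants $Q_j\subset F$;
\item[(ii)] for $j\ge2$, neither $a_j$ nor $b_j$ is isotopic in $F$ to $a_{j-1}$ or $b_{j-1}$, since these four curves partition the marked points in four different ways.
\end{enumerate}

Write
\[
W\#(S^2\times S^1)=V\cup\bigl(S\times[0,m+1]\bigr),
\]
where $S_-=S\times\{0\}$ and $S_+=S\times\{m+1\}$. Define
\[
K=\bigcup_{i=1}^5\Bigl(A_i\cup\bigl(\{p_i\}\times[0,m+1]\bigr)\Bigr),
\qquad
U=\bigcup_{j=1}^m\,(a_j\cup b_j)\times\{j\}.
\]
Let $L=K\cup U$, and let $E$ be the exterior of $L$.

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{Tlink}]
The two components of $U$ at level $j$ bound disjoint disks in $S\times\{j\}$. So $U$ is a trivial link with $2m$ components.

For $1\le j\le m$, the surface $(S\times\{j\})-L$ is a union of three thrice-punctured spheres. Cut the complement of $L$ along all these surfaces. For $2\le j\le m$, the piece between levels $j-1$ and $j$ is homeomorphic to the manifold $Z-C$ of Lemma~\ref{Lblocks}(b), with $c=a_{j-1}\cup b_{j-1}$ and $c'=a_j\cup b_j$. By (ii) it is a block.

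The only other piece is homeomorphic to $X-C$, where $C$ consists of $a_1\cup b_1\subset F_-$, of $a_m\cup b_m\subset F_+$, and of the cores of the five annuli in $\partial X$. These nine curves form a pants decomposition of $\partial X$, so this piece is a block by Lemma~\ref{Lblocks}(a). By Lemma~\ref{Lglue}, $E$ is hyperbolic.
\end{proof}

\section{Counting generators}\label{Srank}

We build $E$ from $X$ one layer at a time. Let $E_0=X\cup(F\times[0,\frac12])$. For $1\le j\le m$ put
\[
B_j=E\cap\bigl(F\times[j-\tfrac12,j+\tfrac12]\bigr),\qquad E_j=E_{j-1}\cup B_j.
\]
Thus $B_j$ is a product with thin open tubes around $a_j\times\{j\}$ and $b_j\times\{j\}$ removed. Let $T_j$ and $T_j'$ be the boundary tori of these tubes. We fix a basepoint in $X$, and we give an element or subgroup of $\pi_1(E_{j-1})$ the same name as its image in $\pi_1(E_j)$.

\begin{lemma}\label{Llayer}
For $1\le j\le m$ there are peripheral subgroups $P_j$ and $P_j'$ of $\pi_1(E_j)$, for $T_j$ and $T_j'$ respectively, such that
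\begin{enumerate}
\item $\pi_1(E_j)$ is generated by $\pi_1(E_{j-1})$, $P_j$ and $P_j'$;
\item $\mu_j\in\langle P_j,P_j'\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we identify $F$ with $F\times\{j-\frac12\}=E_{j-1}\cap B_j$. There are vertical annuli $R$ and $R'$ in $B_j$ joining $a_j$ to $T_j$ and $b_j$ to $T_j'$. The layer $B_j$ deformation retracts onto $F\cup R\cup T_j\cup R'\cup T_j'$. Indeed, over an annular neighborhood of either curve, $B_j$ is the product of a circle and a square with a hole. The square with a hole retracts onto the union of its bottom edge, the boundary of the hole, and a vertical segment between them. On the sides of the square, and elsewhere in $B_j$, we retract vertically.

So, up to homotopy, $E_j$ is obtained from $E_{j-1}$ by attaching the torus $T_j$ along the curve $a_j$ and the torus $T_j'$ along the curve $b_j$. Choose \emph{any} two paths in $E_{j-1}$ from the basepoint to $a_j$ and to $b_j$. They turn these curves, once oriented, into elements $\alpha$ and $\beta$ of $\pi_1(E_{j-1})$. Extended across $R$ and $R'$, they determine peripheral subgroups $P_j\ni\alpha$ and $P_j'\ni\beta$. By van Kampen's theorem, (1) holds for every such choice.

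We use this freedom to obtain (2). The annulus $\partial_{i(j)}\times[0,j-\frac12]$ lies in $E_{j-1}$. So $\mu_j$ is freely homotopic in $E_{j-1}$ to the boundary curve $\partial_{i(j)}$ of $Q_j$, suitably oriented. In $\pi_1(Q_j)$ this curve is a product $\alpha\beta$, where $\alpha$ and $\beta$ are the other two boundary curves $a_j$ and $b_j$, suitably oriented and joined by arcs to a point $q\in Q_j$. A path in $E_{j-1}$ from the basepoint to $q$ therefore makes $\alpha\beta$ a conjugate of $\mu_j$. Preceding this path by a loop conjugates $\alpha\beta$ by the class of that loop, so we can choose the path so that $\alpha\beta=\mu_j$. For the resulting paths to $a_j$ and $b_j$ we have $\mu_j\in\langle P_j,P_j'\rangle$.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem~\ref{Tlink}]
We claim that for $0\le j\le m$,
\[
\pi_1(E_j)=\langle\, y_1,\dots,y_r,\ P_1,P_1',\dots,P_j,P_j',\ \mu_{j+1},\dots,\mu_m\,\rangle .
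\]
For $j=0$ this is Lemma~\ref{LX}. To pass from $j-1$ to $j$, add $P_j$ and $P_j'$ to the list by part (1) of Lemma~\ref{Llayer}, and delete $\mu_j$ by part (2). For $j=m$ no meridians remain.

Finally, $E$ is obtained from $E_m$ by attaching the product $F\times[m+\frac12,m+1]$ along its two ends. Since $F$ is connected, $\pi_1(E)$ is generated by the image of $\pi_1(E_m)$ and one more element $y_0$. Hence $\pi_1(E)$ is generated by the $r+1$ elements $y_0,\dots,y_r$ and the $2m$ peripheral subgroups $P_j$ and $P_j'$.
\end{proof}

This completes the proof of Theorem~\ref{Tlink}, and with it the proofs of Theorems~\ref{Ttransfer} and~\ref{Tclosed}.

\section{Some open questions}\label{Sopen}

Our argument never estimates the number $m$ in Lemma~\ref{LX}, so it gives no numerical bound on the rank of the examples. Li's construction gives examples of rank $10$ \cite[Section 8]{L2}.

\begin{question}
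Let $W$ be one of the manifolds of Boileau and Zieschang. How small can $m$ be, and what is the least rank of a hyperbolic filling of $E$ with rank less than genus?
\end{question}

Because the same number is added to both bounds, Theorem~\ref{Ttransfer} controls the difference between genus and rank but not their ratio. It leaves untouched the following well-known question; see \cite{Z} for recent progress in the arithmetic case.

\begin{question}
Is the Heegaard genus of a closed hyperbolic 3-manifold bounded above by a function of its rank? Can the function be linear?
\end{question}

\end{document}
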